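\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Optimal sign-preserving inference\\ for generalised linear model parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

An assumption-lean analysis replaces a regression coefficient by an estimand that equals the coefficient when the model holds, and remains an average of local effects when it fails. Such estimands have so far been found case by case. We show that the interaction estimand of Vansteelandt and Dukes can be negative when the interaction is positive everywhere, and that the obvious repair is not pathwise differentiable. We then solve the problem for a general class of coefficients, which includes main effects, interactions and parameters of models for repeated measures, under any smooth link. The information available to an analysis that must get the sign of the local effects right is the squared distance from the regressor to a convex cone. When it is zero, no regular sign-preserving estimand exists. When it is positive, the bound is attained by half the difference between two shape-constrained prediction risks. This estimand has non-negative weights under arbitrary misspecification, and its influence curve contains no density. Cross-fitted Wald intervals are valid under conditions on excess prediction risk, and are asymptotically optimal when the model holds. We verify these conditions for the interaction of two dependent continuous exposures.\\

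Key words: efficiency bound; estimand; influence curve; interaction; model misspecification; negative weights; shape constraint.

\section{Introduction}

A regression coefficient is usually reported as a summary of many local effects: slopes at different exposure levels, in different covariate strata, or on different occasions. The model declares these effects equal, but the analyst seldom believes this. The summary should then at least lie within the range of the effects that it summarises. In particular, it should be positive when all of them are.

Vansteelandt and Dukes (2020) proposed to rebuild inference for generalised linear models around this concern. They asked for estimands that (i) reduce to the coefficient under the model, (ii) are defined alike for discrete and continuous exposures, with an influence curve that involves no density, and (iii) are weighted averages of local effects. They gave such an estimand for main effects. For interactions they did not find a general version of the natural weights for binary exposures, and adopted a projection instead. They also pointed to the lack of principles for choosing among estimands, to the possibility of greater efficiency, and to models for repeated measures as a next step. The loss of efficiency under the model was criticised by Dong, Gao and Linton (2022). The general question behind these points is which coefficients admit an assumption-lean analysis, and what is the most precise such analysis.

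For the main effect of one exposure on one outcome, much is known. Least squares weights are non-negative (Yitzhaki, 1996), and variance-minimising weights were found by Crump et al.\ (2006) for binary exposures and by Hines, Diaz-Ordaz and Vansteelandt (2023) in general. Yu (2026) showed that the latter remain non-negative under heteroscedasticity, and developed inference for them. In these problems the sign constraint never binds. Elsewhere negative weights are common (de Chaisemartin and D'Haultf{\oe}uille, 2020; Bugni, Canay and McBride, 2023; Goldsmith-Pinkham, Hull and Koles\'ar, 2024). Arkhangelsky and Imbens (2022), for panel data, and Lau (2026), for multiple outcomes, therefore choose non-negative weights by constrained optimisation. The solution of such a programme need not be differentiable in the data distribution, and without differentiability regular estimation is impossible (Hirano and Porter, 2012). Precision, non-negative weights and regularity thus appear to be in conflict.

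We show that all three can be had together. Theorem 1 gives an information bound for every sign-preserving estimand, linear or not, and for confidence limits that refer to no estimand at all. Theorems 2 and 3 construct an estimand that meets requirements (i)--(iii) and attains this bound whenever the information is positive. Theorems 4 and 5 provide inference with data-adaptive nuisance estimators. The key step is to define the estimand through the \emph{values} of two convex problems rather than through the solution of one. These values are differentiable even where the solutions are not.

Several ingredients are classical. Least favourable directions in convex sets underlie the bounds of Donoho (1994) and Armstrong and Koles\'ar (2018). Each of our two values is an envelope in the sense of Moreau (1965). That an optimal risk is insensitive to estimation of its minimiser is used by Williamson et al.\ (2023) for variable importance, and our loss is orthogonalised as in Foster and Syrgkanis (2023). To our knowledge, the estimand, the exact attainability of the bound, and the regularity result needed for continuous exposures are new.

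\section{Illustration}\label{sec:ill}

Let two exposures $A_1,A_2$ each take the values $0,1,5$. For $\kappa\geq1$, give probability $1/(6\kappa+3)$ to each of the cells $(0,5)$, $(5,0)$, $(1,1)$, and probability $\kappa/(6\kappa+3)$ to each of the other six. The outcome has conditional mean $\eta(A_1,A_2)$ and unit conditional variance. The grid divides $[0,5]^2$ into four rectangles. Define the local interaction $\gamma_{jk}$ as the double difference of $\eta$ over rectangle $(j,k)$, divided by its area, where index 1 refers to $[0,1]$ and index 2 to $[1,5]$. The model $\eta=\beta A_1A_2+\omega_1(A_1)+\omega_2(A_2)$ states that all four equal $\beta$.

The estimand of Vansteelandt and Dukes is $E\{\Pi(A_1A_2)\eta\}/E\{\Pi(A_1A_2)^2\}$, where $\Pi$ subtracts the best additive approximation. In Appendix E we show that it equals
\begin{equation}\label{vd}
\frac{(5-\kappa)(5\kappa+4)\gamma_{11}+(100\kappa+116)(\gamma_{12}+\gamma_{21})+(80\kappa^2+736\kappa+480)\gamma_{22}}{75\kappa^2+957\kappa+732}.
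\end{equation}
The first weight is negative as soon as $\kappa>5$. With $\kappa=20$, $\gamma_{11}=40$ and the other three interactions equal to 1, the estimand is $-0.22$. A large study would report antagonism between exposures that act synergistically everywhere. The reversal persists when the exposures are made continuous by adding a little noise.

One might instead use, for each exposure distribution, the non-negative weights with smallest variance. For $\kappa\leq5$ these are the weights in (\ref{vd}), by the Gauss--Markov theorem. The first of them reaches zero at $\kappa=5$ with negative slope, and cannot continue below zero. It is therefore not differentiable there. When $\gamma_{11}=1$ and the other interactions vanish, the repaired estimand equals this weight, and so has no influence curve. Non-negative weights that depend on the exposure distribution alone thus cannot in general be both optimal and regular. We shall have to let them depend on $\eta$ as well.

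\section{Sign-preserving estimands}

\subsection{Local effects}

We observe $n$ independent copies of $O=(X,Y)$ with law $P$, where $Y$ may be a vector. Let $g$ be a twice continuously differentiable link function from an open convex set $\mathcal M$ to $\mathbb R^q$, with Jacobian $\dot g$. Put
\[
\mu=E(Y|X),\qquad \eta=g(\mu),\qquad \varepsilon=\dot g(\mu)(Y-\mu),\qquad \Sigma=\Var(\varepsilon|X).
\]
Throughout, $\mu$ takes values in a compact convex set $M\subset\mathcal M$, $E(|Y|^3|X)$ is bounded, and the eigenvalues of $\Sigma$ are bounded away from zero.

A coefficient is specified by a regressor $T(X)$ and a convex cone $K_0$ of bounded measurable $\mathbb R^q$-valued functions that contains $T$. The cone collects the functions whose local effects are all non-negative. We say that the local effects are \emph{at least $b$} if $\eta-bT\in K_0$, and \emph{at most $b$} if $bT-\eta\in K_0$, up to null sets. The model states that both hold for a common value:
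\begin{equation}\label{model}
\eta=\beta T+\omega,\qquad \omega\in K_0\cap(-K_0).
\end{equation}
An estimand $\theta(P)$ is \emph{sign-preserving} if, for every $b$, it is at least $b$ whenever the local effects are at least $b$, and at most $b$ whenever they are at most $b$. Every average of local effects with non-negative weights has this property. It implies that $\theta=\beta$ under (\ref{model}).

In the following examples, $L$ is an arbitrary covariate. Exposures lie in bounded intervals and may be discrete, continuous or mixed.

\emph{Main effects.} Take $X=(A,L)$ and $T=A$, and let $K_0$ contain the functions that are non-decreasing in $a$. Then (\ref{model}) is the generalised partially linear model.

\emph{Interactions.} Take $X=(A_1,A_2,L)$ and $T=A_1A_2$. Let $K_0$ contain the functions that are supermodular at each $l$, meaning that for all $a,a'$,
\begin{equation}\label{super}
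Dk=(a_1-a_1')(a_2-a_2')\{k(a_1,a_2)-k(a_1',a_2)-k(a_1,a_2')+k(a_1',a_2')\}\geq0.
\end{equation}
Then (\ref{model}) reads $\eta=\beta A_1A_2+\omega_1(A_1,L)+\omega_2(A_2,L)$.

\emph{Repeated measures.} Take $X=(A,L)$ and $T=(A,\ldots,A)^\top$, and require each component to be non-decreasing in $a$. This gives a marginal model with a common slope. Taking for $\eta$ the cumulative logits of an ordinal outcome, or the complementary log-log transforms of discrete hazards, gives the proportional odds and discrete-time proportional hazards models.

\emph{Two-way fixed effects.} Let $\eta_j$ be the mean change from an untreated baseline to period $j$, and $T=(A_1,\ldots,A_q)^\top$ a binary treatment history. Let $K_0$ contain the functions with components $\omega_j(L)+\tau_j(X)A_j$, where $\tau_j\geq0$.

\subsection{The information bound}

A \emph{path} through $P$ is a family with $dP_t/dP=1+tS+o(t)$, where the score $S$ is bounded and the remainder is uniform. An estimand has \emph{influence curve} $\phi$ at $P$ if $E\phi=0$, $E\phi^2<\infty$ and $\theta(P_t)=\theta(P)+tE(\phi S)+o(t)$ along every path. Then $E\phi^2$ is its nonparametric efficiency bound.

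We also consider lower confidence limits $B_n$ that need not target any estimand. Call $B_n$ \emph{locally valid} at level $\alpha$ if, along every path and for all numbers $b_n$ such that the local effects under $P_{1/\sqrt n}$ are at most $b_n$,
\[
\limsup_n P_{1/\sqrt n}(B_n>b_n)\leq\alpha.
\]
This only asks that the limit should rarely exceed the \emph{largest} local effect. Define
\begin{equation}\label{info}
I=\inf_{k\in K_0}E\{(T+k)^\top\Sigma^{-1}(T+k)\}.
\end{equation}
Whether $I$ is positive depends only on the law of $X$. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

\begin{theorem}
Let $P$ satisfy model (\ref{model}).

(a) If an estimand is sign-preserving along the paths through $P$ and has influence curve $\phi$ at $P$, then $I>0$ and $E\phi^2\geq1/I$.

(b) Every locally valid lower limit satisfies, for all $x>0$,
\[
\limsup_n P(B_n>\beta-x/\sqrt n)\leq\Phi(x\sqrt I-z_\alpha).
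\]
\end{theorem}

The proof is in Appendix A, and upper limits are treated symmetrically. The usual semiparametric information $I^*$ for $\beta$ (Chamberlain, 1992) is the infimum in (\ref{info}) over $K_0\cap(-K_0)$. Since we shall attain the bound, $I/I^*$ is exactly the fraction of information that survives when one insists on sign preservation.

\begin{proposition}
Let $q=1$.

(a) For main effects, $I=I^*$.

(b) For interactions, $I>0$ whenever $(A_1,A_2)$ has a Lebesgue density given $L$.

(c) For interactions, suppose that each measure $\Sigma^{-1}(a,l)\,dP(a|l)$ has a density with respect to a product probability measure $Q_l$, and that this density varies in $a$ by at most a factor $\kappa$. Then $I\geq4\kappa(1+\kappa)^{-2}I^*$. In the setting of Section \ref{sec:ill}, $I/I^*\to0$ as $\kappa\to\infty$.
\end{proposition}

Part (a) restates the finding of Hines et al.\ (2023) and Yu (2026). By part (c), sign preservation for interactions costs little under mild dependence and heteroscedasticity, but can be arbitrarily expensive otherwise.

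\section{Optimal estimands}

Choose a twice continuously differentiable function $W$ from $\mathcal M$ to the symmetric positive definite matrices. Abbreviate $W(\mu)$ to $W$, and write $\ip{h}{k}=E(h^\top Wk)$, with norm $\|\cdot\|$. The simplest choice is the identity matrix, and the efficient choice is $W=\Sigma^{-1}$. For a binary outcome with the logit link, the latter is $W(m)=m(1-m)$. With unrestricted variances it is obtained by appending the squares and cross-products of the outcomes to $Y$, which makes $\Sigma$ a known function of $\mu$.

Let $K$ be the closure of $K_0$ in this norm, and define
\[
\cH=\{h:\ \ip{h}{T}=1,\quad \ip{h}{k}\geq0\ \text{ for all }k\in K\}.
\]
For $h\in\cH$, the number $\ip{h}{\eta}$ is an average of local effects. For instance, if $\eta$ has a bounded continuous cross-derivative in the interaction example, then Fubini's theorem gives
\begin{equation}\label{weights}
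\ip{h}{\eta}=E\int w(v,L)\,\partial_1\partial_2\eta(v,L)\,dv,\qquad w(v,L)=E\{hW1(A_1>v_1,A_2>v_2)|L\}.
\end{equation}
The two conditions defining $\cH$ ensure that $w$ has total mass one and is non-negative. The set $\cH$ is non-empty when $I>0$, and we write $h_0$ for its element of smallest norm. The repaired estimand of Section \ref{sec:ill} is $\ip{h_0}{\eta}$.

Now fix $\lambda>0$. For a sign $s\in\{+,-\}$, call a number $b$ and a function $u(X)$ \emph{feasible} if $s(bT-u)\in K$, and put
\[
R_s(b,u)=sb+\frac{\|\eta-u\|^2}{2\lambda}.
\]
Thus $R_+$ measures how well $u$ approximates $\eta$, with a charge for the largest local effect of $u$. Likewise, $R_-$ gives a reward for the smallest local effect. Our estimand is
\begin{equation}\label{estimand}
\theta(P)=\tfrac12\left(\min R_+-\min R_-\right),
\end{equation}
where each minimum is over the feasible pairs.

\begin{theorem}
Suppose that $I>0$. Model (\ref{model}) need not hold.

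(a) Each $R_s$ has a unique feasible minimiser $(b_s,u_s)$, the function $h_s=s(\eta-u_s)/\lambda$ belongs to $\cH$, and
\begin{equation}\label{dual}
\theta=\frac12\max_{h\in\cH}\left\{\ip{h}{\eta}-\frac\lambda2\|h\|^2\right\}+\frac12\min_{h\in\cH}\left\{\ip{h}{\eta}+\frac\lambda2\|h\|^2\right\}.
\end{equation}

(b) We have $\theta=\ip{h}{\eta}$ for a convex combination $h$ of $h_+$ and $h_-$. Hence $\theta$ is sign-preserving, and equals $\beta$ under (\ref{model}).

(c) If $d$ is the distance from $\eta$ to the functions of the form (\ref{model}), then
\[
|\theta-\ip{h_0}{\eta}|\leq d^2/(4\lambda).
\]
\end{theorem}

By (\ref{dual}), the estimand is the midpoint of an optimistic and a pessimistic average of local effects, each penalised for imprecision. Under the model the two averages use the same weights and the penalties cancel. Part (c) shows that $\lambda$ matters only to second order in the misspecification. With $W=1$, the large-$\lambda$ limit $\ip{h_0}{\eta}$ is the main effect estimand of Vansteelandt and Dukes in the first example. In the second example it is their interaction estimand, whenever that has non-negative weights.

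\section{Nonparametric inference}

\subsection{The influence curve}

Define
\[
\rho(m,u)=\{g(m)-u\}^\top W(m)\{g(m)-u\},\qquad \ell(Y,m,u)=\rho(m,u)+\frac{\partial\rho(m,u)}{\partial m}(Y-m),
\]
and
\begin{equation}\label{psi}
\psi=\frac{b_++b_-}{2}+\frac{\ell(Y,\mu,u_+)-\ell(Y,\mu,u_-)}{4\lambda}.
\end{equation}

\begin{theorem}
Suppose that $I>0$, and let $\phi=\psi-\theta$.

(a) We have $E\phi=0$ and $\theta(P_t)=\theta(P)+tE(\phi S)+o(t)$ along every path. If $u_+$ and $u_-$ have finite fourth moments, then $\phi$ is the influence curve of $\theta$.

(b) Under model (\ref{model}), with no further moment condition, the influence curve is $\phi=h_0^\top W\varepsilon$. If $W=\Sigma^{-1}$, then $E\phi^2=1/I$ for every $\lambda>0$.
\end{theorem}

Theorems 1--3 answer the question of the introduction. \emph{At a law in the model, a sign-preserving estimand with an influence curve exists if and only if $I>0$. The smallest possible efficiency bound is $1/I$, and (\ref{estimand}) with efficient $W$ attains it at all such laws simultaneously.}

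No condition is placed on which constraints are active, so Theorem 3 applies at $\kappa=5$ in the illustration. Nor do we need the additive functions to form a closed subspace. Expression (\ref{psi}) involves only the outcome regression and the solutions of two least squares problems. For a scalar outcome with the identity link and $W=1$, the outcome regression cancels:
\[
\psi=\frac{b_++b_-}{2}+\frac{(Y-u_+)^2-(Y-u_-)^2}{4\lambda}.
\]

\subsection{Implementation using machine learning}

We use cross-fitting (Zheng and van der Laan, 2011; Chernozhukov et al., 2018), with a fixed number of folds of nearly equal size.
\begin{enumerate}
\item Leaving out one fold, obtain an estimate $\hat\mu$ with values in $M$.
\item On the same training data, learn feasible pairs $(\hat b_s,\hat u_s)$, for instance by minimising the sample average of $sb+\ell(Y,\hat\mu,u)/(2\lambda)$.
\item Evaluate (\ref{psi}) at these estimates on the omitted fold. Repeat over the folds to obtain $\hat\psi_1,\ldots,\hat\psi_n$.
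\item Let $\hat\theta$ and $\hat\sigma^2$ be their sample mean and variance, and report $\hat\theta\pm z_{\alpha/2}\hat\sigma/\sqrt n$.
\end{enumerate}
Feasibility can be built into the learner. For interactions, one may write $u=bT-sk$, where
\[
k=\omega_1(A_1,L)+\omega_2(A_2,L)+\sum_v c_v(L)1(A_1>v_1,A_2>v_2),\qquad c_v\geq0.
\]

Let $\Delta_s=R_s(\hat b_s,\hat u_s)-\min R_s$ denote the excess risk. Expectations involving estimated functions hold the training data fixed. To express uniformity, the next two theorems allow $P$ to change with $n$, with $M$ and the bound on $E(|Y|^3|X)$ held fixed.

\begin{theorem}
Suppose that $I>0$ and that, for each fold and each sign,
\begin{align}
&\Delta_s=o_p(n^{-1/2}),\tag{C1}\\
&E\{(1+|\hat u_s|^2)|\hat\mu-\mu|^2\}=o_p(n^{-1/2}),\tag{C2}\\
&E|u_s|^6=O(1),\qquad E|\hat u_s|^6=O_p(1).\tag{C3}
\end{align}
Then
\[
\sqrt n(\hat\theta-\theta)=\frac1{\sqrt n}\sum_{i=1}^n\phi(O_i)+o_p(1),\qquad \hat\sigma^2=E\phi^2+o_p(1).
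\]
If $E\phi^2$ is bounded away from zero, then $\sqrt n(\hat\theta-\theta)/\hat\sigma$ is asymptotically standard normal. If $P$ is fixed and satisfies (\ref{model}), and $W=\Sigma^{-1}$, then $B_n=\hat\theta-z_\alpha\hat\sigma/\sqrt n$ is locally valid and gives equality in Theorem 1(b) for all $x$.
\end{theorem}

Condition (C2) is not needed when $g$ is linear and $W$ is constant, since $\hat\mu$ then cancels. For constant $W$, a uniform lower bound on $\Sigma$ gives one on $E\phi^2$. Indeed, $\phi-E(\phi|X)=\bar h^\top W\varepsilon$ with $\bar h=(h_++h_-)/2\in\cH$, and $\|\bar h\|\geq1/\|T\|$.

The conditions concern constrained projections, which could be less regular than $\eta$ itself. We therefore give two ways of meeting them.

\begin{theorem}
(a) Suppose that $I>0$ and that $(b_s,u_s)$ lies in a fixed set of feasible pairs, whose functions $u$ form a uniformly bounded, pointwise measurable class with finite uniform entropy integral. Obtain $\hat\mu$ from half of the training data, with $E|\hat\mu-\mu|^2=o_p(n^{-1/2})$, and minimise the loss in step 2 over this set on the other half. Then (C1)--(C3) hold.

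(b) Consider the interaction example with scalar $Y$ and $\eta$, exposures in $[0,1]^2$ with conditional density $f(a|l)$, and arbitrary $L$. Let $\mathcal D$ be the class of pairs $(f,\mu)$ that are twice continuously differentiable in $a$, with derivatives of orders zero to two bounded by $C_0$, $f\geq1/C_0$, and $\mu$ taking values in $M$. Then $I>0$, and every moment of $u_s$ is bounded uniformly over $\mathcal D$. Given any estimators $(\hat f,\hat\mu)\in\mathcal D$ with $L_2$ errors $O_p(n^{-\gamma})$ for some $\gamma>1/4$, the learner in Appendix D satisfies (C1)--(C3).
\end{theorem}

Part (a) uses no density and no overlap condition. It covers c\`adl\`ag functions with bounded sectional variation norm, in any fixed dimension, as used in the highly adaptive lasso (van der Laan, 2017). Part (b) assumes nothing about the projections. It uses a density estimate, but only as a weight in a least squares fit. Its rate condition holds, for example, if $X$ has a density on $[0,1]^p$ that is bounded away from zero, and this density and $\mu$ lie in H\"older balls of order greater than $\max(2,p/2)$ (Stone, 1982).

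\section{Discussion}

These results suggest a principle for choosing estimands. The analyst states which regression functions would count as showing a non-negative effect everywhere. That statement determines whether assumption-lean inference is possible, how much information it can use, and an estimand that uses all of it. For a single main effect the sign constraint is free, and simpler linear estimands suffice. For other coefficients it may bind. The illustration shows that dependence of the weights on the outcome regression is then unavoidable, if one wants both optimality and regularity.

Our optimality statements concern laws in the model. Away from the model, sign-preserving estimands take different values, so that their variances refer to different questions. There we obtain a weighted average of local effects and valid inference for it, and the choices of $\lambda$ and $W$ should be pre-specified. Some conditions on the learners are necessary, as is already the case for testing conditional independence (Shah and Peters, 2020). We have derived the moment conditions on $u_s$ for interactions under smoothness in the exposures; for a general cone they remain assumptions. Unbounded exposures, hazard models in continuous time and finite-sample performance have not been studied here.

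\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Arkhangelsky, D. and Imbens, G. W. (2022) Doubly robust identification for causal panel data models. \emph{Econometr. J.}, 25, 649--674.
\item Armstrong, T. B. and Koles\'ar, M. (2018) Optimal inference in a class of regression models. \emph{Econometrica}, 86, 655--683.
\item Bugni, F. A., Canay, I. A. and McBride, S. (2023) Decomposition and interpretation of treatment effects in settings with delayed outcomes. arXiv:2302.11505.
\item Chamberlain, G. (1992) Efficiency bounds for semiparametric regression. \emph{Econometrica}, 60, 567--596.
\item Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018) Double/debiased machine learning for treatment and structural parameters. \emph{Econometr. J.}, 21, C1--C68.
\item Crump, R. K., Hotz, V. J., Imbens, G. W. and Mitnik, O. A. (2006) Moving the goalposts. NBER Technical Working Paper 330.
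\item de Chaisemartin, C. and D'Haultf{\oe}uille, X. (2020) Two-way fixed effects estimators with heterogeneous treatment effects. \emph{Am. Econ. Rev.}, 110, 2964--2996.
\item Dong, C., Gao, J. and Linton, O. (2022) Contribution to the discussion of the paper by Vansteelandt and Dukes. \emph{J. R. Statist. Soc.} B, 84, doi:10.1111/rssb.12523.
\item Donoho, D. L. (1994) Statistical estimation and optimal recovery. \emph{Ann. Statist.}, 22, 238--270.
\item Foster, D. J. and Syrgkanis, V. (2023) Orthogonal statistical learning. \emph{Ann. Statist.}, 51, 879--908.
\item Goldsmith-Pinkham, P., Hull, P. and Koles\'ar, M. (2024) Contamination bias in linear regressions. \emph{Am. Econ. Rev.}, 114, 4015--4051.
\item Hines, O., Diaz-Ordaz, K. and Vansteelandt, S. (2023) Optimally weighted average derivative effects. arXiv:2308.05456.
\item Hirano, K. and Porter, J. R. (2012) Impossibility results for nondifferentiable functionals. \emph{Econometrica}, 80, 1769--1790.
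\item Lau, C. P. (2026) Aggregating treatment effects across multiple outcomes. arXiv:2611.05456.
\item Moreau, J. J. (1965) Proximit\'e et dualit\'e dans un espace hilbertien. \emph{Bull. Soc. Math. France}, 93, 273--299.
\item Shah, R. D. and Peters, J. (2020) The hardness of conditional independence testing and the generalised covariance measure. \emph{Ann. Statist.}, 48, 1514--1538.
\item Stone, C. J. (1982) Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.}, 10, 1040--1053.
\item van der Laan, M. J. (2017) A generally efficient targeted minimum loss based estimator based on the highly adaptive lasso. \emph{Int. J. Biostatist.}, 13.
\item van der Vaart, A. W. (1998) \emph{Asymptotic Statistics}. Cambridge University Press.
\item van der Vaart, A. W. and Wellner, J. A. (1996) \emph{Weak Convergence and Empirical Processes}. Springer.
\item Vansteelandt, S. and Dukes, O. (2020) Assumption-lean inference for generalised linear model parameters. arXiv:2006.08402. Published with discussion (2022) in \emph{J. R. Statist. Soc.} B, 84.
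\item Williamson, B. D., Gilbert, P. B., Simon, N. R. and Carone, M. (2023) A general framework for inference on algorithm-agnostic variable importance. \emph{J. Am. Statist. Ass.}, 118, 1645--1658.
\item Yitzhaki, S. (1996) On using linear regressions in welfare economics. \emph{J. Bus. Econ. Statist.}, 14, 478--486.
\item Yu, F. (2026) Identification and estimation of optimal continuous treatment effects. arXiv:2609.19031.
\item Zheng, W. and van der Laan, M. J. (2011) Cross-validated targeted minimum-loss-based estimation. In \emph{Targeted Learning}, 459--474. Springer.
\end{list}

\section*{Appendix A: Calculation of the information bound}

Throughout the appendices, $C$ denotes a constant that may change from line to line.

\begin{lemma}
For every bounded function $d(X)$ and every $\delta>0$, there is a path with $\eta_t=\eta+td$ and $ES^2\leq E(d^\top\Sigma^{-1}d)+\delta$.
\end{lemma}

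\begin{proof}
Let $\xi=\varepsilon1(|\varepsilon|\leq N)-E\{\varepsilon1(|\varepsilon|\leq N)|X\}$, and put
\[
\Gamma=E\{(Y-\mu)\xi^\top|X\},\qquad B=\dot g(\mu)\Gamma=E(\varepsilon\xi^\top|X),\qquad V=E(\xi\xi^\top|X).
\]
The third moment bound implies that $B$ and $V$ converge uniformly to $\Sigma$ as $N\to\infty$. Fix $N$ so large that $B^{-1}$ is bounded and $S=\xi^\top B^{-1}d$ satisfies the stated inequality.

The map $a\mapsto a-B^{-1}\{g(\mu+\Gamma a)-\eta-td\}$ has derivative $O(|a|)$ and value $O(|t|)$ at zero, uniformly in $X$. For small $t$ it is therefore a contraction of a ball of radius $O(|t|)$. Its fixed point $a_t(X)$ is measurable, as a limit of iterates, and $a_t=tB^{-1}d+O(t^2)$. The density $dP_t/dP=1+\xi^\top a_t$ defines a path with score $S$. It leaves the law of $X$ unchanged and moves the conditional mean to $\mu+\Gamma a_t$, so that $\eta_t=\eta+td$.
\end{proof}

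\begin{proof}[Proof of Theorem 1]
Fix $\delta>0$, and take $k\in K_0$ within $\delta$ of the infimum (\ref{info}).

(a) Apply Lemma 1 with $d=T+k$. For $t\geq0$ we have $\eta_t-(\beta+t)T=\omega+tk\in K_0$. Hence $\theta(P_t)\geq\beta+t$, while $\theta(P)=\beta$. Thus $1\leq\{E(\phi S)\}^2\leq(I+2\delta)E\phi^2$. Let $\delta\to0$.

(b) Apply Lemma 1 with $d=-x(T+k)$, so that $ES^2\leq x^2(I+\delta)+\delta$. Under $P_{1/\sqrt n}$ the local effects are at most $b_n=\beta-x/\sqrt n$. The event $\{B_n>b_n\}$ is therefore a test of $P_{1/\sqrt n}$ with asymptotic level $\alpha$. The log likelihood ratio of the two product laws is $n^{-1/2}\sum_iS(O_i)-ES^2/2+o_p(1)$ (van der Vaart, 1998, Theorem 7.2). By the Neyman--Pearson lemma, the limiting power against $P$ is at most $\Phi\{(ES^2)^{1/2}-z_\alpha\}$. Let $\delta\to0$.
\end{proof}

\section*{Appendix B: Calculation of the weights and influence curve of (\ref{estimand})}

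We repeatedly use that $k^*\in K$ is the projection of $z$ onto $K$ if and only if
\begin{equation}\label{proj}
\ip{k^*-z}{k}\geq0\ \text{ for all }k\in K,\qquad \ip{k^*-z}{k^*}=0.
\end{equation}
Let $k_0$ be the projection of $-T$, and put $J=\|T+k_0\|^2$. Then $J>0$ when $I>0$, and $J=I$ when $W=\Sigma^{-1}$. By (\ref{proj}), $(T+k_0)/J\in\cH$. Every $h\in\cH$ satisfies $1\leq\ip{h}{T+k_0}\leq\|h\|J^{1/2}$. Hence
\begin{equation}\label{hzero}
h_0=(T+k_0)/J,\qquad \|h_0\|^2=1/J.
\end{equation}

\begin{proof}[Proof of Theorem 2]
(a) Take $s=+$. Minimising over $u$ gives the convex function
\begin{equation}\label{profile}
F(b)=b+\frac{\mathrm{dist}(bT-\eta,K)^2}{2\lambda}.
\end{equation}
It satisfies $F(b)\geq b$, and for $b<0$ the distance is at least $|b|J^{1/2}-\|\eta\|$. So $F$ tends to infinity in both directions and has a minimiser $b_+$. Let $k_+$ be the projection of $b_+T-\eta$, and put $u_+=b_+T-k_+$ and $h_+=(\eta-u_+)/\lambda$. By (\ref{proj}), $\ip{h_+}{k}\geq0$ on $K$ and $\ip{h_+}{k_+}=0$. Differentiating $R_+(b,bT-k_+)$ at its minimum $b_+$ gives $\ip{h_+}{T}=1$. Thus $h_+\in\cH$ and $\ip{h_+}{u_+}=b_+$.

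Changing the signs of $(\eta,b,u)$ gives the case $s=-$. Expanding the square then yields, for every feasible pair,
\begin{equation}\label{growth}
R_s(b,u)-R_s(b_s,u_s)=\frac{\|u-u_s\|^2}{2\lambda}+s\ip{h_s}{bT-u}\geq\frac{\|u-u_s\|^2}{2\lambda}.
\end{equation}
This proves uniqueness. For $h\in\cH$, feasibility gives $s\ip{h}{u_s}\leq sb_s$, with equality at $h_s$. Since $s\eta=su_s+\lambda h_s$,
\[
s\ip{h}{\eta}-\frac\lambda2\|h\|^2\leq sb_s+\frac\lambda2\|h_s\|^2-\frac\lambda2\|h-h_s\|^2=\min R_s-\frac\lambda2\|h-h_s\|^2,
\]
again with equality at $h_s$. Therefore
\begin{equation}\label{duals}
\min R_s=\max_{h\in\cH}\left\{s\ip{h}{\eta}-\frac\lambda2\|h\|^2\right\},
\end{equation}
with unique maximiser $h_s$. This gives (\ref{dual}).

(b) Using $h_+$ in both terms of (\ref{dual}) shows that $\theta\leq\ip{h_+}{\eta}$. Using $h_-$ shows that $\theta\geq\ip{h_-}{\eta}$. Hence $\theta=\ip{h}{\eta}$ for a convex combination $h\in\cH$. Sign preservation follows from $\theta-b=\ip{h}{\eta-bT}$.

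(c) Write $\eta=\beta T+\omega+r$ with $\omega\in K_0\cap(-K_0)$. For $h\in\cH$ we have $\ip{h-h_0}{\eta}=\ip{h-h_0}{r}$ and $\|h\|^2\geq\|h_0\|^2+\|h-h_0\|^2$. By (\ref{duals}),
\[
0\leq\min R_s-s\ip{h_0}{\eta}+\frac\lambda2\|h_0\|^2\leq\frac{\|r\|^2}{2\lambda}.
\]
Take half the difference over the two signs, and then the infimum over $\beta$ and $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
(a) On compact subsets of $\mathcal M$, the function $\rho$ and its first two derivatives in $m$ are bounded by $C(1+|u|^2)$. Consequently
\begin{align}
|\ell(Y,m,u)|&\leq C(1+|Y|)(1+|u|^2),\label{env}\\
|\ell(Y,m,u)-\ell(Y,m',u')|&\leq C(1+|Y|)\{(1+|u|^2)|m-m'|+(1+|u|+|u'|)|u-u'|\}.\label{lip}
\end{align}
So $\phi$ is integrable, and is square integrable under the fourth moment condition. It has mean zero because $E\{\ell(Y,\mu,u)|X\}=\rho(\mu,u)$.

Along a path the norms are equivalent, so the feasible sets do not change. The density of $X$ is multiplied by $1+tE(S|X)+o(t)$, and $\mu_t=\mu+tE\{(Y-\mu)S|X\}+o(t)$, both uniformly. The criterion under $P_t$ is thus
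\[
R_{s,t}(b,u)=R_s(b,u)+tG(u)+o(t)(1+\|u\|^2),\qquad G(u)=\frac{E\{\ell(Y,\mu,u)S\}}{2\lambda},
\]
where the $o(t)$ factor is uniform in $(b,u)$. Evaluation at $(b_s,u_s)$ gives $\min R_{s,t}\leq\min R_s+tG(u_s)+o(t)$. Conversely, put $x=\|u-u_s\|$. By (\ref{growth}) and (\ref{lip}),
\[
R_{s,t}(b,u)-\min R_s-tG(u_s)\geq\frac{x^2}{2\lambda}-C|t|(x+x^2)-o(|t|)(1+x^2).
\]
The infimum of the right side over $x\geq0$ is $-o(|t|)$. Hence $\min R_{s,t}$ has derivative $G(u_s)$ at zero. Half the difference of these derivatives is $E(\phi S)$, since $ES=0$.

(b) Under the model, $\ip{h}{\eta}=\beta$ on $\cH$. By (\ref{duals}), $h_+=h_-=h_0$. Thus $\eta-u_s=s\lambda h_0$ and $b_s=\beta-s\lambda\|h_0\|^2$. Now $\ell(Y,\mu,u)$ is the sum of $2(\eta-u)^\top W\varepsilon$ and a quadratic form in $\eta-u$. The quadratic forms cancel in (\ref{psi}), leaving $\phi=h_0^\top W\varepsilon$. If $W=\Sigma^{-1}$, its variance is $\|h_0\|^2=1/I$ by (\ref{hzero}).
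\end{proof}

\section*{Appendix C: Asymptotic expansion of the estimator}

\begin{proof}[Proof of Theorem 4]
Fix a fold, and let $\hat\psi$ be (\ref{psi}) at its training estimates. Taylor's theorem gives
\begin{equation}\label{taylor}
|E\{\ell(Y,\hat\mu,u)|X\}-\rho(\mu,u)|\leq C(1+|u|^2)|\hat\mu-\mu|^2.
\end{equation}
By (C1) and (C2), it follows that
\[
E(\hat\psi-\psi)=\tfrac12(\Delta_+-\Delta_-)+o_p(n^{-1/2})=o_p(n^{-1/2}).
\]
By (\ref{growth}), $\hat u_s-u_s$ tends to zero in $L_2$ in probability. By interpolation with (C3), it does so in $L_3$. The bounded function $\hat\mu-\mu$ tends to zero in $L_6$. Inequality (\ref{lip}) and H\"older's inequality now give $\Var(\hat\psi-\psi)=o_p(1)$.

Chebyshev's inequality, conditional on the training data, shows that the average of $\hat\psi-\psi$ over the fold is $o_p(n^{-1/2})$. Markov's inequality shows that the average of its square is $o_p(1)$. Summing over folds gives the expansion. By (\ref{env}) and (C3), $E|\phi|^3$ is bounded. The law of large numbers for triangular arrays and Lyapunov's theorem then give the claims about $\hat\sigma^2$ and normality.

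For the last statement, $P(B_n>\beta-x/\sqrt n)\to\Phi(x\sqrt I-z_\alpha)$ by Theorem 3(b). Under $P_{1/\sqrt n}$, Le Cam's third lemma gives $\sqrt n(\hat\theta-\beta)\to N\{E(\phi S),1/I\}$, and $\hat\sigma^2\to1/I$ by contiguity. Also $\sqrt n\{\theta(P_{1/\sqrt n})-\beta\}\to E(\phi S)$. So $B_n$ exceeds $\theta(P_{1/\sqrt n})$ with limiting probability $\alpha$. Local validity follows from Theorem 2(b).
\end{proof}

\begin{proof}[Proof of Theorem 5(a)]
Conditions (C2) and (C3) are immediate. Given $\hat\mu$, regard $(X,Y,\hat\mu(X))$ as the observation. By (\ref{env}) and (\ref{lip}), the functions $(x,y,m)\mapsto\ell\{y,m,u(x)\}$ form a fixed class with envelope $C(1+|y|)$ and finite uniform entropy integral. The envelope has bounded third moments. The empirical process $\mathbb G(u)$ of such a class is bounded in probability and asymptotically $L_2$-equicontinuous, uniformly over the laws considered (van der Vaart and Wellner, 1996, Theorems 2.8.3 and 2.14.1).

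Comparing the empirical minimiser with $(b_s,u_s)$ and using (\ref{taylor}),
\[
\Delta_s\leq Cn^{-1/2}|\mathbb G(\hat u_s)-\mathbb G(u_s)|+CE|\hat\mu-\mu|^2.
\]
Boundedness gives $\Delta_s=o_p(1)$, and hence $\|\hat u_s-u_s\|=o_p(1)$ by (\ref{growth}). Equicontinuity and (\ref{lip}) then give (C1).
\end{proof}

\section*{Appendix D: Two continuous exposures}

We first show that the projection of a smooth function onto the supermodular functions grows at most logarithmically towards the edges of the square. Let $K^\square$ be the $L_2$ closure of the bounded supermodular functions on $[0,1]^2$, and put $\Lambda(a)=1+|\log\{a(1-a)\}|$.

\begin{lemma}
Let $z$ and $p>0$ be twice continuously differentiable on $[0,1]^2$, with $|z|$, $|\partial_1\partial_2z|$, $|\log p|$ and $|\partial_1\partial_2\log p|$ at most $C_1$. The projection $k$ of $z$ onto $K^\square$ in $L_2(p)$ satisfies
\[
|k-z|\leq C\Lambda(a_1)\Lambda(a_2)
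\]
almost everywhere, where $C$ depends only on $C_1$.
\end{lemma}

\begin{proof}
\emph{Reduction to finitely many knots.} Let $K_N$ consist of the square integrable functions
\[
\omega_1(a_1)+\omega_2(a_2)+\int1(a_1>v_1)1(a_2>v_2)\,dc(v),
\]
where $c$ is a non-negative measure on the interior dyadic grid of mesh $2^{-N}$. This cone is closed, being the sum of a closed subspace and a finitely generated cone. The cones increase with $N$ and lie in $K^\square$. Their union is dense in $K^\square$, since averaging a bounded supermodular function over dyadic squares gives a member of $K_N$. The projections $k_N$ of $z$ onto $K_N$ therefore converge to $k$ in $L_2$, and it suffices to bound $r=k_N-z$ uniformly in $N$.

Since $0\in K_N$, we have $\int|r|\leq C$. In $L_2(p)$, the residual $r$ is orthogonal to all additive functions, and to $1(a_1>v_1)1(a_2>v_2)$ whenever $c(\{v\})>0$. Moreover, $r$ is an additive function plus $\int1(a_1>v_1)1(a_2>v_2)\,d\nu(v)$, where $d\nu=dc-\partial_1\partial_2z\,dv$.

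\emph{A bound at each knot.} Fix $v$ with $c(\{v\})>0$, and put $\zeta=v_1(1-v_1)v_2(1-v_2)$. Let $p_1(a_1)=p(a_1,v_2)$ and $p_2(a_2)=p(v_1,a_2)/p(v)$. The bound on $\partial_1\partial_2\log p$ gives
\[
|p-p_1p_2|\leq C|a_1-v_1||a_2-v_2|.
\]
Let $F_j$ be the distribution function with density proportional to $p_j$, and put $\chi_j(a_j)=1(a_j>v_j)-\{1-F_j(v_j)\}$. Considering $a_j\leq v_j$ and $a_j>v_j$ separately shows that $|\chi_j(a_j)||a_j-v_j|\leq Cv_j(1-v_j)$. Orthogonality gives $\int r\chi_1\chi_2\,p=0$, and therefore
\[
\left|\int r\chi_1\chi_2\,p_1p_2\right|\leq C\zeta\int|r|\leq C\zeta.
\]
Additive functions contribute nothing to the integral on the left. Up to the normalising constants of $p_1$ and $p_2$, it equals
\[
\int\prod_{j=1}^2F_j(v_j\wedge v_j')\{1-F_j(v_j\vee v_j')\}\,d\nu(v').
\]
The integrand lies between two positive constant multiples of $H(v,v')=\prod_j(v_j\wedge v_j')(1-v_j\vee v_j')$. Since $H\leq\zeta$, the absolutely continuous part of $\nu$ contributes at most $C\zeta$ in absolute value. Hence
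\begin{equation}\label{knot}
\int H(v,v')\,dc(v')\leq C\zeta.
\end{equation}

\emph{Summation over scales.} Partition $(0,1)$ into intervals by the points $2^{-i}$ and $1-2^{-i}$, $i\geq1$. Call a product of two such intervals a box. If $v$ and $v'$ lie in the same box, then $H(v,v')\geq\zeta/16$. Applying (\ref{knot}) at a knot in the box, if there is one, shows that every box has $c$-mass at most $C$. Its $|\nu|$-mass is then also at most $C$. Put
\[
r_0(a)=\int\prod_{j=1}^2\{1(a_j>v_j)-(1-v_j)\}\,d\nu(v).
\]
The $j$th factor has absolute value $v_j$ if $v_j<a_j$, and $1-v_j$ otherwise. Its suprema over the intervals thus decay geometrically towards both ends, apart from $O\{\Lambda(a_j)\}$ terms that are at most one. It follows that $|r_0|\leq C\Lambda(a_1)\Lambda(a_2)$.

Finally, write $r=r_0+d_1(a_1)+d_2(a_2)$ with $\int d_2=0$. As $r_0$ integrates to zero in each argument, $\int|d_j|\leq2\int|r|\leq C$. The identity $\int rp\,da_2=0$ now gives
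\[
|d_1(a_1)|\leq C\int(|r_0|+|d_2|)\,da_2\leq C\Lambda(a_1).
\]
The same argument bounds $d_2$.
\end{proof}

\begin{proof}[Proof of Theorem 5(b)]
Put $p=W(\mu)f$, so that $\ip{h}{k}=\int hk\,p$. Unless indicated otherwise, integrals are with respect to $da\,dP(l)$. All constants are uniform over $\mathcal D$. We treat $s=+$, the other sign being symmetric.

\emph{Moments.} The function $144(a_1-\frac12)(a_2-\frac12)/p$ is bounded, and belongs to $\cH$ by integration of (\ref{super}). So $I>0$. By (\ref{duals}), $\|h_+\|$ is bounded, and hence $b_+=\ip{h_+}{\eta}-\lambda\|h_+\|^2$ lies in an interval $[-B,B]$ that is the same for all of $\mathcal D$.

For $|b|\leq B$, let $k^b$ be the projection of $bT-\eta$ onto $K$, and put $u^b=bT-k^b$. We claim that this projection can be computed separately at each $l$. First, $k^b(\cdot,l)\in K^\square$ for almost every $l$, by passing to a subsequence of approximants from $K_0$. Next, apply the inequality in (\ref{proj}) to products of an indicator function of $l$ and a bounded supermodular function from a countable dense subset of $K^\square$. This gives the same inequality for $K^\square$ in almost every stratum. The equality in (\ref{proj}) then holds in almost every stratum, because it integrates a non-negative function of $l$. This proves the claim. By Lemma 2, $|u^b|\leq C\Lambda(a_1)\Lambda(a_2)$, so all moments are bounded.

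\emph{The learner.} Obtain $(\hat f,\hat\mu)$ from half of the training data, and put $\hat\eta=g(\hat\mu)$ and $\hat p=W(\hat\mu)\hat f$. Define $\hat u^b$ like $u^b$, with $(\hat\eta,\hat p)$ in place of $(\eta,p)$. By the claim, this does not require the law of $L$. The pair $(b,\hat u^b)$ is feasible, and $\hat u^b$ obeys the same pointwise bound. Let $\hat m(b)$ be the average, over the other half of the training data, of
\[
\int\{(\hat\eta-\hat u^b)T\hat p\}(a,L_i)\,da.
\]
Let $\hat b$ minimise $|\hat m(b)-\lambda|$ on $[-B,B]$, and return $(\hat b,\hat u^{\hat b})$.

Condition (C3) holds by the pointwise bound. Choose $1/4<\gamma'<\min(\gamma,1/2)$. The functions $\hat p-p$ and $\hat\mu-\mu$ are bounded, with $L_2$ norms $O_p(n^{-\gamma})$. By H\"older's inequality, their products with $\Lambda(a_1)\Lambda(a_2)$ have $L_2$ norms at most some $\delta_n=O_p(n^{-\gamma'})$. This gives (C2).

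\emph{Excess risk at fixed $b$.} Write $u=u^b$, $\hat u=\hat u^b$ and $Z=\|\eta-\hat u\|^2-\|\eta-u\|^2$. Since $u$ is a projection onto a convex set, $Z\geq\|\hat u-u\|^2$. The same difference computed with $(\hat\eta,\hat p)$ is non-positive. Subtracting it gives
\[
Z\leq\int(\hat u-u)\{(\hat u+u-2\eta)(p-\hat p)+2(\hat\eta-\eta)\hat p\}\leq C\delta_n\|\hat u-u\|.
\]
Thus $\|\hat u^b-u^b\|\leq C\delta_n$ and $R_+(b,\hat u^b)-F(b)\leq C\delta_n^2$, uniformly in $b$, with $F$ as in (\ref{profile}).

\emph{The choice of $b$.} Put $m(b)=\ip{\eta-u^b}{T}$, so that $F'(b)=1-m(b)/\lambda$ and $m(b_+)=\lambda$. The summands of $\hat m$ are bounded and Lipschitz in $b$, because projections are non-expansive. Their average therefore deviates from its conditional mean by $O_p(n^{-1/2})$, uniformly in $b$. That mean is within $C\delta_n$ of $m(b)$. It follows that $e=|F'(\hat b)|=O_p(n^{-\gamma'})$.

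Let $\Delta'=F(\hat b)-F(b_+)$. Convexity gives $\Delta'\leq e|\hat b-b_+|$. The definition of $R_+$ and (\ref{growth}) give
\[
|\hat b-b_+|\leq\Delta'+C\|u^{\hat b}-u_+\|\leq\Delta'+C\sqrt{\Delta'}.
\]
Hence $\Delta'\leq Ce^2$ when $e\leq1/2$. Altogether $\Delta_+\leq\Delta'+C\delta_n^2=O_p(n^{-2\gamma'})$, which proves (C1).
\end{proof}

\section*{Appendix E: Calculations for the illustration and Proposition 1}

Let $x=20+21\kappa-5\kappa^2$, $y=5\kappa^2+46\kappa+30$ and $z=25\kappa+29$. Consider the contrast with coefficients $(x,z,z,y)$ on the double differences over rectangles $(1,1),(1,2),(2,1),(2,2)$. Dividing its cell coefficients by the cell probabilities gives a multiple of the table
\[
\begin{pmatrix}
x & z-x & -\kappa z\\
z-x & \kappa(17\kappa-8) & z-y\\
-\kappa z & z-y & y
\end{pmatrix}.
\]
By construction, this table has mean zero given either exposure. Its double differences are $(2\kappa+1)(\kappa+2)$ times the areas $(1,4,4,16)$. It is thus a multiple of $A_1A_2$ plus an additive function, and hence a multiple of $\Pi(A_1A_2)$. Multiplying $(x,z,z,y)$ by the areas and normalising gives (\ref{vd}).

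For continuous exposures, let $\tilde A_j=A_j+\delta U_j$, with independent uniform variables $U_j$ on $[0,1]$ and $0<\delta<1$. Extend $\eta$ piecewise bilinearly, which preserves its local interactions. Since $\tilde A_j$ determines $A_j$, the projection of $A_1A_2$ is unchanged. The projection of $\tilde A_1\tilde A_2$ differs from it by $O(\delta)$ in $L_2$. The estimand therefore converges to (\ref{vd}) as $\delta\to0$.

\begin{proof}[Proof of Proposition 1]
We use the inner product with weight $\Sigma^{-1}$.

(a) Let $\pi(L)=E(A\Sigma^{-1}|L)/E(\Sigma^{-1}|L)$, so that $I^*=\|A-\pi\|^2$. For $k\in K_0$,
\[
\ip{A-\pi}{k+\pi}=E[\Sigma^{-1}(A-\pi)\{k(A,L)-k(\pi,L)\}]\geq0.
\]
Hence $\|A+k\|^2\geq I^*$, with equality at $k=-\pi$.

(b) Choose $c>0$ such that $U=\{(a,l):f(a|l)>c\}$ has positive measure. Let $\chi(a,a',l)$ indicate that all four corners in (\ref{super}) lie in $U$, and put $G(a,l)=\int(a_1-a_1')(a_2-a_2')\chi\,da'$. By symmetry, for $k\in K_0$,
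\[
E\int Gk\,da=\frac14E\iint\chi\,Dk\,da\,da'\geq0.
\]
For $k=T$ this is strictly positive. Indeed, $DT>0$ almost everywhere, and two applications of the Cauchy--Schwarz inequality bound $\iint\chi$ below by a positive multiple of the fourth power of the area of the section of $U$ at $l$. As $G$ is bounded and vanishes off $U$,
\[
0<E\int GT\,da\leq E\int G(T+k)\,da\leq C\|T+k\|.
\]

(c) Fix $l$, write $Q=Q_l$, and let $r$ be the stated density. Put $V=(A_1-E_QA_1)(A_2-E_QA_2)$. Then $E_Q(VT)=E_QV^2$, and $E_Q(Vk)\geq0$ for $k\in K_0$ by integration of (\ref{super}). If $E_QV^2>0$, the Cauchy--Schwarz and Kantorovich inequalities give
\[
E_Q\{r(T+k)^2\}\geq\frac{(E_QV^2)^2}{E_Q(V^2/r)}\geq\frac{4\kappa}{(1+\kappa)^2}E_Q(rV^2).
\]
The outer inequality is trivial otherwise. Integrate over $L$ and use that $V-T\in K_0\cap(-K_0)$.

In the illustration, (\ref{hzero}) shows that $1/I$ is the smallest variance of a contrast whose coefficients $c_{jk}$ on the double differences are non-negative and satisfy $c_{11}+4c_{12}+4c_{21}+16c_{22}=1$. Its coefficients on the three rare cells are $-c_{12}$, $-c_{21}$ and $c_{11}+c_{22}-c_{12}-c_{21}$. These have no common zero on that compact set, so $1/I\geq\kappa/C$. Without the sign constraint, the choice $c_{22}=-c_{11}=1/15$ and $c_{12}=c_{21}=0$ avoids the rare cells. Hence $1/I^*$ stays bounded, and $I/I^*\to0$.
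\end{proof}

\end{document}
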